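\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exa}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Volume doubling and strong control for random walks driven by arbitrary symmetric measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be a symmetric probability measure on a countable group, with generating support and $\mu(e)>0$. Let $\|g\|_\mu$ be the supremum of $\ell(g)$ over all seminorms $\ell$ with $\sum\ell^2\mu\le1$, and let $V_\mu$ be the volume function of this norm. We prove that $V_\mu$ is doubling if and only if $1/\mu^{(2n)}(e)$ is, and that in this case $\mu^{(n)}(g)\simeq V_\mu(\sqrt n)^{-1}$ for large $n$ and $\|g\|_\mu=O(\sqrt n)$. On groups of polynomial growth we give a formula in terms of truncated second moments and determine exactly when it holds. Under polynomial decay alone, the on-diagonal estimate remains true up to logarithmic changes of radius, whose exponents are optimal.
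\end{abstract}

\noindent{\bf 2020 MSC:} 20F65, 60B15, 60J10 \vspace{.1in}

\noindent{\bf Key words:} Random walk, volume doubling, long range jumps, near-diagonal estimates

\section{Introduction}

On a group of polynomial volume growth, simple random walk spreads evenly in time $n$ over a word ball of radius $\sqrt n$. Saloff-Coste and Zheng \cite{SCZ} proved a version of this statement, which they call strong control, for word-length radial measures with a regularly varying profile. Later work has added further families of measures, each with a geometry constructed from the particular form of the measure.

Throughout, $G$ is a countable group and $\mu$ is a symmetric probability measure on $G$ with generating support and $\mu(e)>0$. The associated random walk is $X_n=X_0\xi_1\cdots\xi_n$, where the $\xi_i$ are independent with law $\mu$. We write $\PP_x$ when $X_0=x$, and $\PP=\PP_e$. The notation $f_1\simeq f_2$ means that $f_1/f_2$ is bounded above and below by positive constants.

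We ask which measures are strongly controlled by some doubling geometry, and how that geometry can be read off from the measure. We give a necessary and sufficient condition, and show that one construction works in all cases.

\subsection{Main definitions}

A \emph{seminorm} is a function $\ell:G\to[0,\infty)$ with $\ell(e)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. It is a \emph{norm} if it vanishes only at $e$. The volume function of a norm $\|\cdot\|$ is $V(r)=\#\{g:\|g\|\le r\}$. A non-decreasing function $F$ is \emph{doubling} if it is finite and $F(2t)\le CF(t)$ for all $t$.

\begin{defin}[\cite{SCZ}]
Let $\|\cdot\|$ be a norm with volume function $V$, and let $r$ be a positive non-decreasing function. The measure $\mu$ is \emph{$(\|\cdot\|,r)$-controlled} if $\mu^{(2n)}(e)\simeq V(r(n))^{-1}$ and
\[
\lim_{\gamma\to\infty}\ \sup_{n\ge1}\PP\Big(\max_{k\le n}\|X_k\|\ge\gamma r(n)\Big)=0 .
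\]
It is \emph{strongly $(\|\cdot\|,r)$-controlled} if the following also hold.
\begin{enumerate}
\item For each $\kappa>0$ there are $c(\kappa)>0$ and $n_0(\kappa)$ such that
\begin{equation}\label{near}
c(\kappa)V(r(n))^{-1}\le\mu^{(n)}(g)\le CV(r(n))^{-1}
\end{equation}
whenever $n\ge n_0(\kappa)$ and $\|g\|\le\kappa r(n)$.
\item There are $\epsilon,\gamma>0$ such that, if $r(n)\le\tau\le r(2n)$ and $\|x\|\le\tau$, then
\begin{equation}\label{conf}
\PP_x\Big(\max_{k\le n}\|X_k\|\le\gamma\tau;\ \|X_n\|\le\tau\Big)\ge\epsilon .
\end{equation}
\end{enumerate}
\end{defin}

The threshold $n_0(\kappa)$ is not mentioned in \cite{SCZ}. It is needed already for simple random walk, and it can be dropped when $\mu$ has full support.

\begin{defin}
A seminorm $\ell$ is \emph{admissible} if $\sum_g\ell(g)^2\mu(g)\le1$. Set
\[
\|g\|_\mu=\sup\{\ell(g):\ell\text{ admissible}\},\quad
B_\mu(r)=\{g:\|g\|_\mu\le r\},\quad V_\mu(r)=\#B_\mu(r).
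\]
\end{defin}

Since $\|s\|_\mu\le\mu(s)^{-1/2}$ on the support of $\mu$, the supremum is finite. Since $\mathbf 1_{G\setminus\{e\}}$ is admissible, $\|\cdot\|_\mu$ is a norm with $\|g\|_\mu\ge1$ for $g\ne e$. It is an extremal length: the supremum of the weighted word-lengths of $g$ over all symmetric weights $w\ge0$ with $\sum w^2\mu\le1$. If $G$ is finitely generated and $\mu$ has finite second moment, it is comparable to the word-length.

Admissible seminorms are the invariant case of the intrinsic metrics of \cite{FLW}. Optimization over such metrics has been used by Lee \cite{Lee1,Lee2} to study the spectral dimension of random graphs. The norm $\|\cdot\|_\mu$ itself need not be a multiple of an admissible one, and this is the main difficulty below.

\subsection{Control and volume doubling}

\begin{theo}\label{th-main}
The following properties are equivalent.
\begin{enumerate}
\item[(a)] $V_\mu$ is doubling.
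\item[(b)] There is a constant $C$ such that $\mu^{(2n)}(e)\le C\mu^{(4n)}(e)$ for all $n$.
\item[(c)] $\mu$ is $(\|\cdot\|,r)$-controlled for some $r$ and some norm with doubling volume function.
\item[(d)] $V_\mu$ is doubling and $\mu$ is strongly $(\|\cdot\|_\mu,t\mapsto\sqrt t)$-controlled. In particular,
\[
\mu^{(n)}(e)\simeq V_\mu(\sqrt n)^{-1}.
\]
\end{enumerate}
\end{theo}

\begin{exa}
For finitely supported $\mu$, the implication from (a) to (d) follows from the work of Hebisch and Saloff-Coste \cite{HSC}. For long range walks on groups of polynomial growth, the closest results are those of Chen, Kumagai, Saloff-Coste, Wang and Zheng \cite{CKSWZ}, which extend \cite{SCZ,SCZnil}. They treat finite convex combinations of radial measures on subgroups, with regularly varying profiles subject to an ordering condition. Saloff-Coste and Zhang \cite{SZ1,SZ2} treat coordinate-wise stable-like measures and other stable-like families. The two-sided estimates in these papers are all regularly varying in $n$, so they are instances of (b).
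\end{exa}

A different approach to general measures is Tao's inverse theorem \cite{Tao}. From a polynomial lower bound on $\mu^{(2n)}(e)$ at one time $n$, it produces a nilprogression that carries $\mu$ outside a set of measure $O(n^{\epsilon-1})$. It relies on the structure of approximate groups. The proof of Theorem \ref{th-main} uses no structure theory.

\subsection{Groups of polynomial volume growth}

In this subsection $G$ is infinite and has polynomial growth. Let $|\cdot|$ be a word-length and let $V_S(R)\simeq(1+R)^D$ be its volume function. Set
\[
Q(R)=\sum_g\min\{1,|g|^2/R^2\}\mu(g),
\]
and define $r(t)\ge1$, for $t\ge1$, by $Q(r(t))=Q(1)/t$.

\begin{cor}\label{cor-rad}
Assume that $\mu(g)\simeq F(|g|)$ with $F$ non-increasing. Then $\mu$ is strongly $(|\cdot|,r)$-controlled if and only if there is $A>1$ such that
\begin{equation}\label{feller}
Q(AR)\le Q(R)/2\qquad\text{for all }R\ge1 .
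\end{equation}
If \eqref{feller} fails, $\mu$ is not controlled by any norm with doubling volume function.
\end{cor}

The main theorem of \cite{SCZ} is the case $F\simeq1/(\phi V_S)$, with $\phi$ regularly varying of positive index. There $Q(R)\simeq R^{-2}\int_0^Rs\,ds/\phi(s)$ is regularly varying of negative index, so \eqref{feller} holds.

We now drop all assumptions on the shape of $\mu$. By Gromov's theorem, $G$ has a torsion-free nilpotent subgroup $H$ of finite index. It is a lattice in a simply connected nilpotent Lie group, whose Lie algebra we denote by $\mathfrak n$. Choose $T\ni e$ with $G=\bigsqcup_{\tau\in T}H\tau$. Define $\chi(\tau,g)\in H$ by $\tau g\in\chi(\tau,g)T$. Let $\bar\mu$ be the law of $\chi(\tau,\xi_1)$, with $\tau$ uniform on $T$ and independent of $\xi_1$. If $G=H$, then $\bar\mu=\mu$. For $\theta\in\mathfrak n^*$ and $t>0$, set
\begin{gather*}
q(\theta)=\sum_{h\in H}\min\{1,\theta(\log h)^2\}\bar\mu(h),\\
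E_t=\{x\in\mathfrak n:|\theta(x)|\le1\text{ whenever }q(\theta)\le1/t\}.
\end{gather*}
Let $K_t$ be the convex hull of all iterated Lie brackets of elements of $E_t$, including brackets of length one. Let $W(t)$ be the Lebesgue measure of $K_t$.

\begin{theo}\label{th-W}
For every $\mu$, we have $\mu^{(2n)}(e)\ge c/W(n)$ for large $n$. The two-sided estimate
\[
\mu^{(2n)}(e)\simeq1/W(n)
\]
holds for large $n$ if and only if $W$ is doubling for large $t$. In that case the properties of Theorem \ref{th-main} hold and, for large $t$,
\begin{equation}\label{balls}
H\cap B_\mu(c\sqrt t)\subset H\cap\exp K_t\subset B_\mu(C\sqrt t).
\end{equation}
\end{theo}

On $\mathbb Z$, this is the symmetric case of a theorem of Griffin, Jain and Pruitt \cite{GJP}, and \eqref{feller} is a form of Feller's stochastic compactness condition. Griffin \cite{Gri} developed the corresponding theory on $\mathbb R^d$. Those proofs use the Fourier transform.

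\begin{exa}
Suppose that $q(\theta/A)\le q(\theta)/2$ whenever $q(\theta)$ is small enough. Then $E_{2t}\subset AE_t$ for large $t$, so $W$ is doubling.

For instance, let $G=H$ be generated by $s_1,\dots,s_k$. Let $\mu$ be the average of the images under $m\mapsto s_i^m$ of symmetric measures $\mu_i$ on $\mathbb Z$. Assume that each $\mu_i$ charges $0$ and $1$ and satisfies \eqref{feller}, with scaling function $r_i$. Then $E_t$ is comparable to the convex hull of the vectors $\pm r_i(t)\log s_i$. Give a bracket of the $\log s_i$ a weight equal to the product of the $r_i(t)$ over its letters. Then $W(t)$ is comparable to the largest product of weights over a basis of $\mathfrak n$ made of such brackets. On the Heisenberg group, with $s_3=[s_1,s_2]$, this gives
\[
\mu^{(n)}(e)\simeq\big[r_1(n)r_2(n)\max\{r_1(n)r_2(n),r_3(n)\}\big]^{-1}.
\]
The $r_i$ need not be regularly varying, nor comparable to one another.
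\end{exa}

\subsection{Walks without the doubling property}

One might hope that $\mu^{(2n)}(e)\simeq V_\mu(\sqrt n)^{-1}$ for every measure on a group of polynomial growth. This is false, but it fails only by logarithms when the decay is polynomial.

\begin{theo}\label{th-log}
The function $V_\mu$ is polynomially bounded if and only if $1/\mu^{(2n)}(e)$ is. This is the case whenever $G$ has polynomial growth and $\sum|g|^\epsilon\mu(g)<\infty$ for some $\epsilon>0$. Under these equivalent conditions, for large $n$,
\begin{equation}\label{logb}
\frac{1}{4V_\mu(C\sqrt n\log n)}\le\mu^{(2n)}(e)\le\frac{3}{V_\mu(c\sqrt{n/\log n})}.
\end{equation}
Consequently, for every $G$ and every $\mu$, we have the identity in $[0,\infty]$
\[
\limsup_{n\to\infty}\frac{-2\log\mu^{(2n)}(e)}{\log n}=\limsup_{r\to\infty}\frac{\log V_\mu(r)}{\log r}.
\]
\end{theo}

\begin{pro}\label{pro-sharp}
Neither exponent of $\log n$ in \eqref{logb} can be lowered. More precisely, there is a measure $\mu$ on $\mathbb Z$ with $\sum|x|^{1/4}\mu(x)<\infty$ such that, for every $\beta<1$,
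\begin{align*}
\liminf_{n\to\infty}\mu^{(2n)}(0)V_\mu\big(\sqrt n(\log n)^{\beta}\big)&=0,\\
\limsup_{n\to\infty}\mu^{(2n)}(0)V_\mu\big(\sqrt n(\log n)^{-\beta/2}\big)&=\infty .
\end{align*}
\end{pro}

We do not know whether the radius on the left of \eqref{logb} can be reduced by a power of $\log\log n$.

\subsection{A short guide}

Section \ref{sec-up} derives upper bounds from a pseudo-Poincar\'e inequality that is built into the definition of $\|\cdot\|_\mu$. Section \ref{sec-tight} contains the key estimate, which bounds $\|X_n\|_\mu$ in terms of $V_\mu$ alone. Section \ref{sec-strong} completes the proof of Theorem \ref{th-main}. Section \ref{sec-pol} proves Corollary \ref{cor-rad} and Theorem \ref{th-W}. Section \ref{sec-log} treats walks without the doubling property.

\section{Pseudo-Poincar\'e inequality and upper bounds}\label{sec-up}

In Sections \ref{sec-up}--\ref{sec-strong} we drop the subscript from $\|\cdot\|_\mu$, $B_\mu$ and $V_\mu$. We write $p_n=\mu^{(n)}$ and $u(n)=p_{2n}(e)=\|p_n\|_2^2$. The function $u$ is non-increasing, $p_n\le u(\lfloor n/2\rfloor)$, and $p_{n+1}\ge\mu(e)p_n$.

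\subsection{Elementary inequalities}

Let $Pf(x)=\sum_sf(xs)\mu(s)$ and $\cE(f)=\langle(I-P)f,f\rangle$, for $f\in L^2(G)$. The spectrum of $P$ lies in $[2\mu(e)-1,1]$. On this interval $1-\lambda\le C_0(1-\lambda^2)$, with $C_0=1/(2\mu(e))$. Since $(1-\lambda^2)\lambda^{2n}\le1/n$, the spectral theorem gives
\begin{equation}\label{energy}
\cE(p_n)\le C_0\big(u(n)-u(n+1)\big),\qquad\cE(p_{2n})\le C_0u(n)/n .
\end{equation}
The seminorm $\ell_f(g)=\|f(\cdot\,g)-f\|_2$ satisfies $\sum\ell_f^2\mu=2\cE(f)$ and $\EE\,\ell_f(X_n)^2=2\langle(I-P^n)f,f\rangle$. Hence
\begin{equation}\label{PP}
\ell_f(g)^2\le2\|g\|^2\cE(f),\qquad\EE\,\ell_f(X_n)^2\le2n\cE(f).
\end{equation}
The first of these is a pointwise pseudo-Poincar\'e inequality.

For a finite non-empty set $A$ and a finitely supported $f\ne0$, we have
\begin{equation}\label{lower}
u(n)\ge\frac{\PP(X_n\in A)^2}{\#A},\qquad
u(n)\ge\frac{\big(1-\cE(f)/\|f\|_2^2\big)^{2n}}{\#\supp f}.
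\end{equation}
The first bound is the Cauchy--Schwarz inequality. The second follows from Jensen's inequality and $\langle P^{2n}f,f\rangle\le u(n)\|f\|_1^2$.

Finally, let $\ell$ be a seminorm. The strong Markov property at the first time that $\ell(X_k)>2R$ gives
\begin{equation}\label{max}
\PP\Big(\max_{k\le n}\ell(X_k)>2R\Big)\le2\max_{k\le n}\PP(\ell(X_k)>R).
\end{equation}
If $f=(R-\ell)_+$ has finite support, then
\begin{equation}\label{test}
\cE(f)\le\#\supp f\cdot\sum\ell^2\mu .
\end{equation}

\subsection{The on-diagonal upper bound}

The next lemma is the usual Nash argument; compare \cite{CSC,HSC}.

\begin{lem}\label{lem-up}
For $r\ge1$ and $m,n\ge0$,
\begin{equation}\label{nash}
u(m+n)\le2/V(r)+e^{-n/(4C_0r^2)}u(m).
\end{equation}
If $V$ is doubling, then $u(n)\le C/V(\sqrt n)$.
\end{lem}

\begin{proof}
Let $f_r(x)$ be the average of $f(xg)$ over $g\in B(r)$. If $B(r)$ is infinite, use arbitrarily large finite subsets instead. By \eqref{PP}, $\|f-f_r\|_2^2\le2r^2\cE(f)$. Also $\|f_r\|_2^2\le\|f\|_1^2/V(r)$. Taking $f=p_n$ and using \eqref{energy}, we get
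\[
u(n)\le4C_0r^2\big(u(n)-u(n+1)\big)+2/V(r).
\]
Thus $v(n)=u(n)-2/V(r)$ satisfies $v(n+1)\le(1-1/(4C_0r^2))v(n)$, which gives \eqref{nash}.

Suppose that $V$ is doubling, and set $w(n)=u(n)V(\sqrt n)$. Take $m=n$ and $r=\eta\sqrt n$, with $\eta$ small enough. Then $w(2n)\le C+w(n)/2$ for $n\ge\eta^{-2}$. So $w$ is bounded along the powers of $2$, and hence bounded.
\end{proof}

\section{Tightness and control}\label{sec-tight}

\subsection{A Gaussian bound for one seminorm}

Although the jumps are unbounded, a bound of Carne--Varopoulos type holds on the event that their quadratic variation is small. The proof uses the forward and backward martingales of Lyons and Zheng \cite{LZ}, in the manner of Peyre \cite{Pey}.

\begin{lem}\label{lem-CV}
Let $\ell$ be admissible and let $S_N=\sum_{i=1}^N\ell(\xi_i)^2$. For $a,R,s,v>0$ with $V(R+a)<\infty$,
\[
\PP\big(\|X_N\|\le R,\ \ell(X_N)\ge v+2a+1,\ S_N\le s\big)
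\le2\,\frac{V(R+a)}{V(a)}\exp\Big(-\frac{v^2}{8s+12N}\Big).
\]
\end{lem}

\begin{proof}
Put $b=P\ell-\ell$, so that $|b|\le\sum\ell\mu\le1$. For a path $\gamma=(x_0,\dots,x_N)$, set
\[
\Delta_i=\ell(x_i)-\ell(x_{i-1})-b(x_{i-1}),\qquad M(\gamma)=\sum_{i=1}^N\Delta_i .
\]
Under $\PP_x$, the $\Delta_i$ are martingale differences with conditional variance at most $1$, and $\Delta_i^2\le2\ell(\xi_i)^2+2$. Since $e^{y-y^2}\le1+y+y^2$ for all real $y$, we have
\[
\EE_x\exp\Big(\lambda M-\lambda^2\sum_i\Delta_i^2\Big)\le e^{\lambda^2N},\qquad\lambda\in\mathbb R .
\]
Optimizing in $\lambda$ gives, for either sign,
\begin{equation}\label{mart}
\PP_x(\pm M\ge v,\ S_N\le s)\le e^{-v^2/(8s+12N)}.
\end{equation}

Give $\gamma$ the weight $\prod_i\mu(x_{i-1}^{-1}x_i)$. The reversed path $\bar\gamma$ has the same weight and the same value of $S_N$. Moreover,
\[
M(\gamma)-M(\bar\gamma)=2\big(\ell(x_N)-\ell(x_0)\big)+b(x_N)-b(x_0).
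\]
Consider the paths that start in $B(a)$ and whose increments realize the event in the statement. Their total weight is $V(a)$ times the probability of that event. Each of them ends in $B(R+a)$. Each also satisfies $\ell(x_N)-\ell(x_0)\ge v+1$, because $\ell\le a$ on $B(a)$. Hence $M(\gamma)\ge v$ or $M(\bar\gamma)\le-v$. Now sum \eqref{mart} over $x\in B(a)$ in the first case, and over $x\in B(R+a)$ in the second.
\end{proof}

\subsection{Control}

To handle all admissible seminorms at once, we use a random version of Chang's covering argument \cite{Cha}.

\begin{pro}\label{pro-key}
Assume that $V$ is finite. For all integers $m,n\ge1$,
\[
\PP\big(36m\sqrt n<\|X_n\|\le72m\sqrt n\big)\le\frac2m\log_2\frac{V(73m^2\sqrt n)}{V(\sqrt n)} .
\]
\end{pro}

\begin{proof}
Put $a=\sqrt n$, $R=72ma$ and $\Lambda=\log_2(V(mR+a)/V(a))$. It suffices to bound the probability by $2\Lambda/m$, so we may assume that $\Lambda\le m$.

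Let $Y_i=\xi_{(i-1)n+1}\cdots\xi_{in}$ for $1\le i\le m$. Define random sets by $A_0=B(a)$ and
\[
A_i=\begin{cases}A_{i-1}\cup A_{i-1}Y_i&\text{if }\|Y_i\|\le R,\\ A_{i-1}&\text{otherwise.}\end{cases}
\]
If $Y_i\in B(R)\setminus A_{i-1}^{-1}A_{i-1}$, then $\#A_i=2\#A_{i-1}$. Since $A_m\subset B(mR+a)$, this happens for at most $\Lambda$ indices. Now $Y_i$ is independent of $A_{i-1}$, and $A_{i-1}\subset A_m$. Taking expectations therefore gives
\begin{equation}\label{cover}
m\sum_{y\in B(R)}p_n(y)\,\PP\big(y\notin A_m^{-1}A_m\big)\le\Lambda .
\end{equation}

Fix an admissible $\ell$. For $J\subset\{1,\dots,m\}$, let $Y_J$ be the ordered product of the $Y_i$ with $i\in J$. Every element of $A_m$ has the form $xY_J$, with $x\in B(a)$ and $\|Y_J\|\le mR$. By Markov's inequality, $\PP(S_{mn}>4mn)\le1/4$.

Apply Lemma \ref{lem-CV} to each $Y_J$ with $J\ne\emptyset$. We use the radius $mR$ and the values $N=n\#J\le mn$, $s=4mn$ and $v=14ma$. A union bound gives
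\begin{multline*}
\PP\big(S_{mn}\le4mn,\text{ and }\|Y_J\|\le mR,\ \ell(Y_J)\ge17ma\text{ for some }J\big)\\
\le2^m\cdot2\cdot2^\Lambda e^{-4m}\le1/4 .
\end{multline*}
So, with probability at least $1/2$, we have $\ell\le18ma$ on $A_m$, and hence $\ell\le36ma$ on $A_m^{-1}A_m$.

If $\|y\|>36ma$, some admissible $\ell$ satisfies $\ell(y)>36ma$. Therefore $\PP(y\notin A_m^{-1}A_m)\ge1/2$. Inserting this in \eqref{cover} completes the proof.
\end{proof}

\begin{cor}\label{cor-control}
If $V$ is doubling, then $\mu$ is $(\|\cdot\|,\sqrt t)$-controlled.
\end{cor}

\begin{proof}
Sum Proposition \ref{pro-key} over $m,2m,4m,\dots$ to get
\[
\PP(\|X_n\|>36m\sqrt n)\le C\log(2m)/m
\]
for all $m,n\ge1$. By \eqref{max}, the required bound on $\max_{k\le n}\|X_k\|$ follows. By \eqref{lower}, $u(n)\ge c/V(\sqrt n)$. The upper bound is Lemma \ref{lem-up}.
\end{proof}

\section{Strong control and the converse}\label{sec-strong}

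\subsection{Strong control}

\begin{pro}\label{pro-strong}
If $V$ is doubling, then $\mu$ is strongly $(\|\cdot\|,\sqrt t)$-controlled.
\end{pro}

\begin{proof}
By Corollary \ref{cor-control}, $p_k(e)\simeq\max p_k\simeq V(\sqrt k)^{-1}$. We begin with a gradient estimate, as in \cite{HSC}. For $k\ge4$, write $p_k=p_{k-2i}*p_{2i}$ with $i=\lfloor k/4\rfloor$. The Cauchy--Schwarz inequality, \eqref{energy} and \eqref{PP} give
\begin{equation}\label{grad}
|p_k(xh)-p_k(x)|\le u(k-2i)^{1/2}\ell_{p_{2i}}(h)\le\frac{C\|h\|}{\sqrt k\,V(\sqrt k)} .
\end{equation}
Hence there is $\eta>0$ such that
\begin{equation}\label{small}
p_k(h)\ge c/V(\sqrt k)\qquad\text{for }k\ge4,\ \|h\|\le\eta\sqrt k .
\end{equation}

We pass from $\eta$ to an arbitrary $\kappa$ by approximation in time, since no chaining of balls is available. Let $n$ be large, let $j=\lfloor n/8\rfloor$, and suppose that $\|g\|\le\kappa\sqrt n$. By \eqref{small}, there are an integer $L\ge1$ and a number $\delta>0$, independent of $n$ and $g$, such that
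\[
p_{2(L+1)j}(g)\ge2\delta u(j).
\]

The functions $y^s$, $1\le s\le2$, span a dense subspace of $C_0((0,1])$. Indeed, a finite signed measure on $(0,1]$ that annihilates them annihilates $y^s$ for all $s>0$, by analyticity in $s$. It is then zero by the Weierstrass theorem. So we can fix a finite sum with $s_i\in[1,2]$ and $|y^L-\sum c_iy^{s_i}|\le\delta/2$ on $[0,1]$.

We have $|y^s-y^{s'}|\le|s-s'|$ for $s,s'\ge1$ and $y\in[0,1]$. For $n\ge n_0(\kappa)$ we may therefore replace each $s_i$ by $k_i/j$, with $k_i\in[j,2j]$ an integer, keeping the error at most $\delta$. Substituting $y=P^{2j}$ shows that $P^{2Lj}-\sum c_iP^{2k_i}$ has operator norm at most $\delta$. Test this operator against $P^j\mathbf 1_e$ and $P^j\mathbf 1_g$ to obtain
\[
\Big|p_{2(L+1)j}(g)-\sum_ic_i\,p_{2k_i+2j}(g)\Big|\le\delta u(j).
\]
It follows that $p_k(g)\ge\delta'/V(\sqrt n)$ for some $k\in[4j,6j]$, where $\delta'>0$ does not depend on $n$ or $g$.

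By \eqref{grad}, there is $\eta'\in(0,\eta/2]$, also independent of $n$ and $g$, such that $p_k(gh)\ge\delta'/(2V(\sqrt n))$ for $\|h\|\le\eta'\sqrt n$. Since $n-k\ge n/4$, \eqref{small} and doubling give
\[
p_n(g)\ge\sum_{h\in B(\eta'\sqrt n)}p_k(gh)\,p_{n-k}(h^{-1})\ge c(\kappa)/V(\sqrt n).
\]
This proves \eqref{near}.

Now let $\sqrt n\le\tau\le\sqrt{2n}$ and $\|x\|\le\tau$. Then
\[
\PP_x(\|X_n\|\le\tau)=\sum_{\|y\|\le\tau}p_n(x^{-1}y)\ge2\epsilon
\]
for some fixed $\epsilon>0$. For large $n$ this follows from \eqref{near}, and for the remaining $n$ from $p_n(e)\ge\mu(e)^n$. By control, $\PP_x(\max_{k\le n}\|X_k\|>\gamma\tau)\le\epsilon$ when $\gamma$ is large. This proves \eqref{conf}.
\end{proof}

\subsection{From the return probability to the volume}

\begin{pro}\label{pro-conv}
If $u(n)\le C_Du(2n)$ for all $n$, then $V$ is doubling.
\end{pro}

\begin{proof}
We may assume that $C_D\ge2$. For $n\ge1$, put $f_n=p_{2n}/\|p_{2n}\|_2$ and $d_n=\ell_{f_n}$. By \eqref{energy}, $\cE(f_n)\le C/n$. Also
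\[
d_n(g)^2=2-2p_{4n}(g)/u(2n).
\]
Therefore
\begin{equation}\label{level}
p_{4n}\ge u(2n)/5\ \text{ on }\{d_n\le5/4\},\qquad\#\{d_n\le5/4\}\le5/u(2n).
\end{equation}
Let $U_n=\{d_n\le1\}$. By \eqref{PP} and \eqref{max},
\begin{equation}\label{Un}
B(c\sqrt n)\subset U_n,\qquad\PP(X_i\notin U_n\text{ for some }i\le k)\le Ck/n .
\end{equation}
Fix an admissible $\ell$. No constant below depends on $\ell$ or $n$.

\smallskip
\emph{Step 1: the set $Z_n=\{\ell/\sqrt n+4d_n\le1\}$ has at least $c/u(n)$ elements.}
This is a variant of the fact that a Faber--Krahn inequality bounds volumes from below \cite{Car}. Put $\ell'=\ell/\sqrt n+4d_n$, so that $\sum\ell'^2\mu\le C/n$. The numbers $b_j=\#\{\ell'\le2^{-j}\}$, $j\ge0$, are finite and at least $1$. So there is a first $j$ with $b_{j+1}\ge C_D^{-2}b_j$. For this $j$ we have $b_0\ge C_D^{2j}b_j$.

By \eqref{test}, the function $f=(2^{-j}-\ell')_+$ satisfies $\cE(f)\le C_14^j\|f\|_2^2/n$. Take $k=\lfloor n/(C_14^{j+1})\rfloor$ in \eqref{lower} to get $b_j\ge1/(2u(k))$. On the other hand,
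\[
u(k)\le\mu(e)^{-2}u(k+1)\le CC_D^{2j}u(n).
\]
Hence $\#Z_n=b_0\ge c/u(n)$.

\smallskip
\emph{Step 2: $\ell\le C\sqrt n$ on $U_n$.}
Let $g\in U_n$. Since $d_n\le5/4$ on $gZ_n$, Step 1 and \eqref{level} give $\PP(X_{4n}\in gZ_n)\ge c_1$.

Choose a large integer $L$. By \eqref{Un}, the walk leaves $U_{Ln}$ by time $4n$ with probability at most $C/L\le c_1/3$. It makes a step with $\ell(\xi_i)>L\sqrt n$ by that time with probability at most $4/L^2\le c_1/3$. So there is a path from $e$ to $gZ_n$ inside $U_{Ln}$ along which $\ell$ changes by at most $L\sqrt n$ at each step.

Start at $e$, and repeatedly select the next point of the path at which $\ell$ exceeds its last selected value by more than $2\sqrt{Ln}$. The translates $xZ_{Ln}$ by the selected points $x$ are disjoint, because $\ell\le\sqrt{Ln}$ on $Z_{Ln}$. They lie in $\{d_{Ln}\le5/4\}$. By Step 1 and \eqref{level}, at most $C$ points are selected. Thus $\ell\le C(2\sqrt L+L)\sqrt n$ at the end of the path. This endpoint lies in $gZ_n$, so $\ell(g)\le C'\sqrt n$.

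\smallskip
Taking the supremum over $\ell$ gives $B(c\sqrt n)\subset U_n\subset B(C\sqrt n)$. By Step 1 and \eqref{level}, $\#U_n\simeq1/u(n)$. Since $1/u$ is doubling, so is $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Proposition \ref{pro-conv} shows that (b) implies (a). Proposition \ref{pro-strong} shows that (a) implies (d), and (d) contains (c).

Assume (c), for a norm $\|\cdot\|'$ with volume function $V'$. Choose $\gamma$ so that $\PP(\|X_n\|'\le\gamma r(n))\ge1/2$ for all $n$. Then $\PP(\|X_{2n}\|'\le2\gamma r(n))\ge1/4$. By \eqref{lower},
\[
u(2n)\ge\frac1{16V'(2\gamma r(n))}\ge c\,u(n),
\]
which is (b).
\end{proof}

\section{Groups of polynomial volume growth}\label{sec-pol}

\subsection{Word-length radial measures}

For a seminorm $\ell$, put $\omega(j)=\max_{|g|\le j}\ell(g)$. Then
\begin{equation}\label{avg}
V_S(j)\,\omega(j)^2\le C\sum_{|g|\le j}\ell(g)^2,\qquad j\ge1 .
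\end{equation}
This is clear for $j=1$. For $j\ge2$, let $i=\lfloor j/2\rfloor$ and $|x|\le i$. Sum the inequality $\ell(x)^2\le2\ell(y)^2+2\ell(y^{-1}x)^2$ over $|y|\le i$. Then use $\omega(j)\le3\omega(i)$ and $V_S(j)\le CV_S(i)$.

\begin{proof}[Proof of Corollary \ref{cor-rad}]
Write $F(|g|)=\sum_{j\ge0}a_j\mathbf 1_{\{|g|\le j\}}$, with $a_j=F(j)-F(j+1)\ge0$. For integers $j,R\ge1$, subadditivity gives $\omega(j)\ge\frac12\min\{1,j/R\}\omega(R)$. By \eqref{avg},
\[
\sum\ell^2\mu\ge c\,\omega(R)^2\sum_ja_jV_S(j)\min\{1,j/R\}^2\ge c'\omega(R)^2Q(R).
\]
Conversely, $Q(R)^{-1/2}\min\{1,|\cdot|/R\}$ is admissible. Hence
\[
\|g\|_\mu\simeq Q(|g|)^{-1/2},\qquad g\ne e .
\]
For large $t$, this says that
\[
\{|g|\le r(ct)\}\subset B_\mu(\sqrt t)\subset\{|g|\le r(Ct)\}.
\]
So $V_\mu$ is doubling if and only if $r$ is, and this is equivalent to \eqref{feller}. The last assertion of the corollary now follows from Theorem \ref{th-main}.

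Assume \eqref{feller}. Then $r$ is doubling. Also $\lambda r(t)\le r(\lambda^2t)$ for $\lambda\ge1$, because $R^2Q(R)$ is non-decreasing. The inclusions above therefore transfer control and \eqref{near} from $(\|\cdot\|_\mu,\sqrt t)$ to $(|\cdot|,r)$. Property \eqref{conf} follows as at the end of the proof of Proposition \ref{pro-strong}.
\end{proof}

\subsection{Convex bodies in nilpotent Lie algebras}

Let $\mathfrak n$ be a nilpotent Lie algebra of dimension $d$. Let $K\subset\mathfrak n$ be a symmetric convex body with $[K,K]\subset K$, and let $|\cdot|_K$ be its gauge. Denote by $\Omega(R)$ the set of products $\exp y_1\cdots\exp y_m$ with $\sum|y_i|_K\le R$. Then $\Omega(R+R')=\Omega(R)\Omega(R')$. The Campbell--Hausdorff formula for several factors gives
\begin{equation}\label{BCH}
\exp(RK)\subset\Omega(R)\subset\exp\big(C_dR(1+R)^dK\big).
\end{equation}

We use the following fact \cite[Theorem 2.1]{Rag}. A closed subgroup of a simply connected nilpotent Lie group is cocompact if and only if it lies in no proper closed connected subgroup.

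\begin{lem}\label{lem-gen}
Given $d$ and $c>0$, there are $R_0$ and $M$ with the following property. Let $\mathfrak n$ and $K$ be as above, and let $A\subset\exp K$ be a symmetric set containing $e$. Suppose that the convex hull of the iterated brackets of elements of $\log A$ contains $cK$. Then $\Omega(R_0+i)\subset A^{iM}\Omega(R_0)$ for all integers $i\ge1$.
\end{lem}

\begin{proof}
We only need finite sets $A$, and we may reduce to that case by decreasing $c$. By induction it suffices to treat $i=1$. Suppose that for each $j$ there is a counterexample $(\mathfrak n_j,K_j,A_j)$ with $R_0=M=j$.

Choose $d$ brackets of elements of $\log A_j$ with maximal determinant, and use them as a basis to identify $\mathfrak n_j$ with $\mathbb R^d$. By Cramer's rule, $cK_j\subset[-1,1]^d$. Also, $K_j$ contains the basis vectors. Hence the structure constants are bounded independently of $j$. The chosen brackets involve at most $d^2$ elements of $\log A_j$.

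Pass to a subsequence along which the structure constants and these elements converge, and the patterns of the chosen brackets are constant. The limit is a nilpotent Lie algebra generated by the limiting elements. Their exponentials generate a subgroup $\Gamma$ with cocompact closure. In exponential coordinates, this gives $\mathbb R^d=\Gamma U$ for the limiting group law, where $U=\{x:\sum|x_i|<R_1\}$ and $R_1$ is large enough.

We have $U\subset\Omega_j(R_1)$ for every $j$. By \eqref{BCH}, all the sets $\Omega_j(R_1+1)$ lie in one compact set. This compact set is covered by finitely many open sets $wU$, where the $w$ are words of length at most $M_1$ in the generators of $\Gamma$. The group laws converge locally uniformly, so the same words give a cover for all large $j$. That is,
\[
\Omega_j(R_1+1)\subset A_j^{M_1}\Omega_j(R_1).
\]
Multiplying on the right by $\Omega_j(j-R_1)$ gives a contradiction for large $j$.
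\end{proof}

\subsection{General measures}

\begin{proof}[Proof of Theorem \ref{th-W}]
The parameter $t$ is large throughout.

\smallskip
\emph{Step 1: reduction to $H$.}
The measure $\bar\mu$ is symmetric and charges $e$. Its support generates $H$, by Schreier's lemma. If $\ell$ is admissible for $\mu$, then $\ell(\chi(\tau,g))\le\ell(g)+2\max_{\tau'\in T}\|\tau'\|_\mu$. So a fixed multiple of $\ell|_H$ is admissible for $\bar\mu$.

Conversely, let $\ell$ be admissible for $\bar\mu$. By the cocycle identity for $\chi$ and Minkowski's inequality,
\[
\tilde\ell(g)=\Big(\frac1{\#T}\sum_{\tau\in T}\ell(\chi(\tau,g))^2\Big)^{1/2}
\]
is a seminorm on $G$. It is admissible for $\mu$, and $\tilde\ell\ge(\#T)^{-1/2}\ell$ on $H$. Thus $\|\cdot\|_\mu\simeq\|\cdot\|_{\bar\mu}$ on $H$.

\smallskip
\emph{Step 2: the bodies $K_t$.}
Let $\mathfrak v$ be the linear span of $\log(\supp\bar\mu)$. It generates the Lie algebra $\mathfrak n$, and $E_t\subset\mathfrak v$. On $\mathfrak v^*$, the function $q$ is continuous and $q(\theta)\ge c\min\{1,|\theta|^2\}$. So $\Theta_t=\{\theta\in\mathfrak v^*:q(\theta)\le1/t\}$ is a compact neighbourhood of $0$. Hence $K_t$ is a symmetric convex body in $\mathfrak n$, and $[K_t,K_t]\subset K_t$. Write $|\cdot|_t$ and $\Omega_t$ for the associated gauge and sets.

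For $\lambda\ge1$ we have $q(\lambda\theta)\le\lambda^2q(\theta)$, and therefore
\begin{equation}\label{rev}
\lambda K_t\subset K_{\lambda^2t}.
\end{equation}
Choose a basis $(\theta_i)$ of $\mathfrak v^*$ in $\Theta_t$ with maximal determinant. By Cramer's rule, $|x|_t\le\sum_i|\theta_i(x)|$ on $\mathfrak v$. Hence
\begin{equation}\label{mom}
\sum_h\min\{1,|\log h|_t^2\}\bar\mu(h)\le d^2/t,\qquad d=\dim\mathfrak n .
\end{equation}

Let $\mathcal F$ be a bounded fundamental domain for the left action of $H$. Fix $R>0$. By \eqref{rev}, $\mathcal F\subset\Omega_t(R/2)$ for large $t$. Then
\[
\Omega_t(R/2)\subset(H\cap\Omega_t(R))\mathcal F\subset\Omega_t(2R).
\]
Haar measure is Lebesgue measure in exponential coordinates, so \eqref{BCH} gives
\begin{equation}\label{count}
\#(H\cap\Omega_t(R))\simeq W(t)\simeq\#(H\cap\exp K_t).
\end{equation}

\emph{Step 3: the lower bound and the necessity of doubling.}
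Fix $c_0\in(0,1)$, depending only on $d$, with $\Omega_t(c_0)\subset\exp K_t$. On $H$, define the seminorm
\[
\delta_t(h)=\min\big\{1,\inf\{R:h\in\Omega_t(R)\}\big\}.
\]
By \eqref{mom}, $\sqrt t\,\delta_t/d$ is admissible for $\bar\mu$. With Step 1, this proves the first inclusion in \eqref{balls}.

Define $f$ on $G$ by $f(h\tau)=(c_0-\delta_t(h))_+$. Its energy is $\#T$ times the energy of $f|_H$ for $\bar\mu$. By \eqref{test} and \eqref{count},
\[
\cE(f)\le CW(t)/t,\qquad\|f\|_2^2\ge cW(t),\qquad\#\supp f\le CW(t).
\]
Take $t=n$ in \eqref{lower} to get $u(n)\ge u(2n)\ge c/W(n)$. If also $u(n)\le C/W(n)$ for large $n$, then $W(2n)\le C/u(2n)\le C'W(n)$. So $W$ is doubling.

\smallskip
\emph{Step 4: the sufficiency of doubling.}
Assume that $W$ is doubling. Two nested symmetric convex bodies with comparable volumes are comparable, so
\begin{equation}\label{Kdoub}
K_{2t}\subset CK_t .
\end{equation}
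Fix a seminorm $\ell$ admissible for $\bar\mu$, and set
\[
A=\{h\in H:|\log h|_t\le1,\ \ell(h)\le\sqrt t\}.
\]
Let $\theta\in\mathfrak n^*$ satisfy $|\theta|\le1$ on $\log A$. For $h\in H\setminus\{e\}$, put $\epsilon(h)=\max\{|\log h|_t,\ell(h)/\sqrt t\}$. If $\epsilon(h)\le1$, then $h^{\lfloor1/\epsilon(h)\rfloor}\in A$, so $|\theta(\log h)|\le2\epsilon(h)$. By \eqref{mom},
\[
q(\theta)\le4\sum_h\min\{1,\epsilon(h)^2\}\bar\mu(h)\le b/t,\qquad b=4(d^2+1).
\]
By the bipolar theorem, the convex hull of $\log A$ contains $E_{t/b}$. Hence the convex hull of the iterated brackets of elements of $\log A$ contains $K_{t/b}$. By \eqref{Kdoub}, it contains $cK_t$, with $c$ independent of $t$ and $\ell$.

Lemma \ref{lem-gen} now applies, with constants independent of $t$ and $\ell$. By \eqref{BCH} and \eqref{rev}, there is $L\ge1$ with $\Omega_t(R_0)\subset\exp K_{Lt}$. By \eqref{Kdoub}, there is a fixed integer $i$ such that
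\[
\exp K_{2Lt}\subset\Omega_t(R_0+i)\subset A^{iM}\exp K_{Lt}.
\]
Let $\varpi(t)$ be the maximum of $\ell$ on $H\cap\exp K_t$. Since $A\subset H$, we obtain
\[
\varpi(2Lt)\le iM\sqrt t+\varpi(Lt).
\]
For $t$ in a bounded range, $\varpi(t)$ is bounded independently of $\ell$, because $\ell\le\|\cdot\|_{\bar\mu}$. Summing a geometric series gives $\varpi(t)\le C\sqrt t$. Taking the supremum over $\ell$ proves the second inclusion in \eqref{balls}.

Finally, $B_\mu(r)\subset(H\cap B_\mu(r+C))T$. So \eqref{balls} and \eqref{count} give $V_\mu(\sqrt t)\simeq W(t)$. Thus $V_\mu$ is doubling, and Theorem \ref{th-main} applies.
\end{proof}

\section{Walks without the doubling property}\label{sec-log}

\subsection{Polynomial decay}

\begin{proof}[Proof of Theorem \ref{th-log}]
Take $m=0$ and $r=c\sqrt{n/\log n}$ in \eqref{nash}. This gives
\[
u(n)\le2/V_\mu(r)+n^{-1/(4C_0c^2)}.
\]
If $1/u$ is polynomially bounded and $c$ is small, the last term is at most $u(n)/2$ for large $n$. Then $V_\mu(r)\le4/u(n)$, so $V_\mu$ is polynomially bounded.

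Conversely, suppose that $V_\mu$ is polynomially bounded. For small $c$, the last term is at most $1/V_\mu(r)$ for large $n$, which is the upper bound in \eqref{logb}. Summing Proposition \ref{pro-key} over $m,2m,4m,\dots$ gives
\[
\PP(\|X_n\|_\mu>36m\sqrt n)\le C\log(2mn)/m .
\]
This is at most $1/2$ for $m=\lceil C'\log n\rceil$ with $C'$ large. The lower bound in \eqref{logb} follows from \eqref{lower}. In particular, $1/u$ is polynomially bounded.

If $\sum|g|^\epsilon\mu(g)<\infty$ with $0<\epsilon\le2$, then a multiple of $|\cdot|^{\epsilon/2}$ is admissible. On a group of growth degree $D$, this gives $V_\mu(r)\le Cr^{2D/\epsilon}$ for $r\ge1$.

The identity between the upper limits follows from \eqref{logb} if one of them is finite. Otherwise both are infinite.
\end{proof}

\subsection{The logarithms are needed}

\begin{proof}[Proof of Proposition \ref{pro-sharp}]
Let $\mu_0$ be uniform on $\{-1,0,1\}$, and set
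\[
\mu_j=(1-1/N_j)\mu_{j-1}+\sigma_j/N_j,\qquad\mu=\lim_j\mu_j .
\]
Here $\sigma_j$ is a symmetric probability measure on $[-N_j^2,N_j^2]$, defined below. The integers $N_j$ are chosen inductively, as large as needed, with $\sum_{i>j}1/N_i\le N_j^{-10}$. The moment condition holds because $\sum_jN_j^{-1/2}<\infty$.

Write $N=N_j$. The measure $\mu$ is a mixture of $\mu_j$ and a remainder of mass at most $N^{-10}$. Hence
\[
|\mu^{(2n)}(0)-\mu_j^{(2n)}(0)|\le2N^{-8}\qquad\text{for }n\le N^2 .
\]
We use the classical estimate $\mu_{j-1}^{(n)}(0)\simeq n^{-1/2}$. Its constants, and the constants $C_j$ below, do not depend on $N$.

\smallskip
\emph{Odd $j$.}
Let $\sigma_j$ be uniform on $[-N,N]$. Since $\mu\ge\sigma_j/(2N)$, inequality \eqref{avg} gives $[-N,N]\subset B_\mu(C\sqrt N)$, with $C$ an absolute constant. For $n=\lfloor\frac18N\log N\rfloor$ and $N$ large,
\[
\mu_j^{(2n)}(0)\ge(1-1/N)^{2n}\mu_{j-1}^{(2n)}(0)\ge N^{-4/5}.
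\]
So $\mu^{(2n)}(0)V_\mu(C\sqrt N)\ge N^{1/5}$. For each $\beta<1$, we eventually have $\sqrt n(\log n)^{-\beta/2}\ge C\sqrt N$. This proves the statement on the upper limit.

\smallskip
\emph{Even $j$.}
Let $k=\lfloor\log N/(4\log\log N)\rfloor$. Choose a set $\Sigma\subset\{N,2N,\dots,N^2\}$ of $k^2$ elements that satisfies no integer relation
\[
\sum_{a\in\Sigma}x_aa=0,\qquad0<\sum_{a\in\Sigma}|x_a|\le k .
\]
Such a set exists. For independent uniform choices, each of the at most $(2k^2+1)^k<N$ possible relations holds with probability at most $1/N$. Let $\sigma_j$ be uniform on $\pm\Sigma$. Let $\rho$ be the largest point in the support of $\mu_{j-1}$, and put $R=k\sqrt N/2$. We may assume that $2\rho R<N$.

For $a_*\in\Sigma$, let $\ell(x)$ be the minimum of $R$ and
\[
\inf\Big\{|b|/\rho+\sqrt N\sum_a|x_a|+R|x_{a_*}|:\ x=b+\sum_ax_aa,\ \ b,x_a\in\mathbb Z\Big\}.
\]
This is a seminorm, and
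\[
\sum\ell^2\mu\le1+N^{-1}(N+R^2/k^2)+R^2N^{-10}\le4 .
\]
So $\|x\|_\mu\le R/3$ implies $\ell(x)<R$. Then $x$ has a representation with $|b|<\rho R$, $\sum|x_a|<k/2$ and $x_{a_*}=0$. By the choice of $\Sigma$, the first two conditions determine the representation uniquely. As $a_*$ is arbitrary, $x=b$. Thus
\[
V_\mu(R/3)\le C_jk\sqrt N .
\]

Take $n=\lceil N\log k\rceil$. Among $2n$ steps of the walk driven by $\mu_j$, let $J$ be the number drawn from $\sigma_j$, and let $Y$ be their sum. Then $\PP(J=0)\le k^{-2}$ and $\EE J^2\le C(\log k)^2$. If $1\le J\le k$ and $Y=0$, the negative of the first of these steps must occur among the others. Hence
\[
\PP(Y=0)\le k^{-2}+\frac{\EE J}{2k^2}+\frac{\EE J^2}{k^2}\le\frac{C(\log k)^2}{k^2}.
\]
If $Y\ne0$, then $|Y|\ge N$, and a return to $0$ requires the remaining steps to sum to $-Y$. Conditioning on the steps drawn from $\sigma_j$ and using Hoeffding's inequality, we get
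\[
\mu_j^{(2n)}(0)\le\frac{C_j\PP(Y=0)}{\sqrt n}+\PP(J>n)+2e^{-N^2/(4n\rho^2)}\le\frac{C_j'(\log k)^2}{k^2\sqrt N}.
\]
So $\mu^{(2n)}(0)V_\mu(R/3)\le1/j$ when $N$ is large enough. For each $\beta<1$, we eventually have $R/3\ge\sqrt n(\log n)^\beta$. This proves the statement on the lower limit.
\end{proof}

\end{document}
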